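\documentclass[twoside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{ThC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{{\mathcal H}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\loc}{loc}

\begin{document}

\title[Riesz bases for indefinite Sturm-Liouville operators]%
{A short proof of the Riesz basis theorem for\\
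indefinite Sturm-Liouville operators in polar form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the operator in $L^2_{|w|}(I)$ generated by $-\frac1w(\frac1r f')'$,
where $r$ and $(\sgn x)w$ are positive. \'Curgus, Derkach and Trunk gave
conditions on $r$ and $w$ for the root functions of $A$ to form a Riesz basis
and for $A$ to be similar to a self-adjoint operator. We prove their theorems
by elementary Hilbert space arguments. The resolvent of $A$ is compared, in the
energy norm, with three self-adjoint resolvents, and the Weyl functions are
estimated by means of a piecewise linear test function. The argument gives a
necessary and sufficient condition on the coefficients for each of the two
properties.
\end{abstract}

\subjclass[2020]{Primary 34B24, 47B50; Secondary 34L10, 34B20}
\keywords{indefinite weight, Riesz basis, similarity, Weyl function,
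positively increasing function, slowly varying function}

\maketitle
\tableofcontents

\section{Introduction}

Fix an interval $I=(b_-,b_+)$ with $-\infty\le b_-<0<b_+\le+\infty$ and put
$I_-=(b_-,0)$, $I_+=(0,b_+)$. Throughout, $r,w\in L^1_{\loc}(I)$, and both $r$
and $(\sgn x)w$ are positive almost everywhere. In the Hilbert space
$\cH=L^2_{|w|}(I)$ we study the operator
\[
Af=-\frac1w\Bigl(\frac1r f'\Bigr)'.
\]
As in \cite{CDT}, its domain consists of all $f\in\cH$ such that
$f,\,f'/r\in AC_{\loc}(I)$, $Af\in\cH$, and $f'/r$ tends to zero at each
endpoint which is in the limit circle case. Since $w$ changes sign, $A$ is not
self-adjoint in $\cH$. One asks whether it has the following weaker properties.
\begin{enumerate}
\item[(Ri)] Some Riesz basis of $\cH$ is made up of eigenfunctions and
generalized eigenfunctions of $A$.
\item[(Si)] $A$ is similar to a self-adjoint operator in $\cH$.
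\end{enumerate}

The answers involve the primitives $W_\pm(x)=\int_0^x|w|$ and
$R_\pm(x)=\int_0^x r$, $x\in I_\pm$, only through the positive nondecreasing
functions
\[
V_+(x):=W_+\bigl(R_+^{-1}(x)\bigr),\qquad
V_-(x):=-W_-\bigl(R_-^{-1}(-x)\bigr).
\]
These formulas apply for $0<x<\int_{I_\pm}r$. For larger $x$ we set
$V_\pm(x):=\int_{I_\pm}|w|$, which may be infinite. A positive nondecreasing
function $V$ is \emph{positively increasing} at $0_+$ if
$\limsup_{x\downarrow0}V(\lambda x)/V(x)<1$ for some $\lambda\in(0,1)$. It is
\emph{slowly varying} at $0_+$ if $V(\lambda x)/V(x)\to1$ as $x\downarrow0$ for
every $\lambda>0$.

Beals \cite{Bea85} and \'Curgus and Langer \cite{CL89} established (Ri) for
weights of power type at $0$, and Volkmer \cite{Vol} discovered that it can
fail. For the regular Dirichlet problem with $r=1$, Parfenov \cite{Par03}
showed that positive increase of $V_+$ is sufficient for (Ri), and that it is
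necessary when $w$ is odd. Kostenko \cite{Kost13} characterized both (Ri) and
(Si) for odd $w$ and even $r$. Without any symmetry, \'Curgus, Derkach and Trunk
\cite{CDT} obtained the following two theorems.

\begin{ThA}
Suppose that $A$ has discrete spectrum. Then its eigenvalues accumulate at both
$+\infty$ and $-\infty$. Moreover:
\begin{enumerate}
\item[(a)] If at least one of $V_+$, $V_-$ is positively increasing at $0_+$,
then {\rm(Ri)} holds.
\item[(b)] If $V_+$ and $V_-$ are slowly varying at $0_+$, then {\rm(Ri)} holds
if and only if
\begin{equation}\label{eq:far}
\Bigl(1-\frac{V_-(x)}{V_+(x)}\Bigr)^{-1}=O(1)\quad\text{as}\quad x\downarrow0.
\end{equation}
\end{enumerate}
\end{ThA}

\begin{ThB}
Suppose that $w\in L^1(I)$ and $\int_Iw\neq0$. Then, whether or not the spectrum
is discrete, {\rm(a)} and {\rm(b)} hold with {\rm(Si)} in place of {\rm(Ri)}.
\end{ThB}

The proofs in \cite{CDT} rest on boundary triples, Langer's theory of
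definitizable operators \cite{La}, Veseli\'c's criterion \cite{Ves}, the
asymptotics of Weyl functions due to Atkinson, Bennewitz and Kostenko (see
\cite{Ben89,Kost13}), and Karamata's theory. The proof given here uses none of
these. It needs only textbook material: closed forms, the Lax-Milgram lemma, the
spectral theorem, Riesz projections, the min-max principle, and the
self-adjointness of separated boundary conditions \cite{Kato,RS,Te}.

The cases (a) and (b) need not be treated separately. For $\lambda\in(0,1)$ let
\[
\varrho_\lambda(x):=\frac{\min\{V_+(\lambda x),V_-(\lambda x)\}}
{\max\{V_+(x),V_-(x)\}}\in[0,1],\qquad x>0,
\]
with the value $0$ when the denominator is infinite. Consider the conditions
\begin{enumerate}
\item[(P$_0$)] $\limsup_{x\downarrow0}\varrho_\lambda(x)<1$ for some
$\lambda\in(0,1)$;
\item[(P$_\infty$)] $\limsup_{x\to+\infty}\varrho_\lambda(x)<1$ for some
$\lambda\in(0,1)$.
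\end{enumerate}
The assertions about (Ri) and (Si) in Theorems A and B follow in a few lines
from the next criterion.

\begin{ThC}
\begin{enumerate}
\item[(i)] If $A$ has discrete spectrum, then {\rm(Ri)} is equivalent to
{\rm(P$_0$)}.
\item[(ii)] {\rm(Si)} holds if and only if both {\rm(P$_0$)} and
{\rm(P$_\infty$)} hold.
\end{enumerate}
\end{ThC}

For the regular Dirichlet problem with $r=1$, the necessity of (P$_0$) is due to
Parfenov \cite{Par05}, see \cite[Theorem~3.1(ii)]{CFK13}. His condition has the
harmonic and arithmetic means in place of the minimum and maximum in
$\varrho_\lambda$, and is equivalent to (P$_0$).

Several ideas in the proof have earlier sources. Estimating Veseli\'c's integral
with the help of self-adjoint couplings is the method of
\cite[Section~5]{Kost13} and \cite[Section~3]{CDT}, where real and imaginary
parts of squared generalized Fourier transforms are estimated one at a time. Our
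simplification is to write the integrand as the energy
$\int|u'|^2/r$ of $u=(A-iy)^{-1}f$. A single application of the triangle
inequality then suffices (Proposition~\ref{pr:square}). The passage to an
equivalent inner product is a duality argument of the kind used by McIntosh
\cite{McI}. That the Weyl function condition is necessary for linear resolvent
growth was observed by Karabash and Kostenko \cite{KaKost08}. Finally,
Lemma~\ref{le:flat} is in essence the continuity of Krein's correspondence for
strings \cite{Kas75} at the string consisting of one point mass at the origin.
We prove this special case directly.

Section~\ref{se:prel} contains the resolvent formulas and introduces a scalar
function $d(y)$. In Section~\ref{se:op} we show that (Ri) and (Si) amount to
boundedness of $d$. In Section~\ref{se:coef} this is expressed through $V_\pm$,
and the three theorems are deduced.

\subsection{Notation}
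The inner product and the norm of $\cH$ are $\la\cdot,\cdot\ra$ and
$\|\cdot\|$. Multiplication by $\sgn x$ is denoted by $J$, and
$[f,g]:=\la Jf,g\ra=\int_If\ov g\,w$. For a form $\ft$ we abbreviate $\ft[f,f]$
to $\ft[f]$. The spectrum is called discrete if it consists of isolated
eigenvalues with Riesz projections of finite rank. The resolvent set of $A$ is
$\rho(A)$.

\section{Preliminaries}\label{se:prel}

\subsection{The energy form}
The change of variable $\xi=\int_0^xr$ is a unitary transformation which
replaces $r$ by $1$ and $w$ by $w/r$. It preserves $V_\pm$ and the boundary
conditions. \emph{From now on we therefore assume $r=1$.} Then $V_\pm(x)$ is the
integral of $|w|$ over $\{\xi\in I_\pm:|\xi|<x\}$. Put
\[
\ft[f,g]:=\int_If'\,\ov{g'},\qquad
\cD:=\{f\in\cH\cap AC_{\loc}(I):f'\in L^2(I)\}.
\]
This form is densely defined, closed and nonnegative, and so is its restriction
to $\cD_0:=\{f\in\cD:f(0)=0\}$. Let $B$ and $B_0$ be the self-adjoint operators
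in $\cH$ associated with $\ft$ on $\cD$ and on $\cD_0$, respectively.

Integration by parts shows that $Bf=-f''/|w|$, and that $f'\ov g\to0$ at $b_\pm$
for $f\in\dom B$ and $g\in\cD$. Near a limit circle endpoint we may take $g=1$.
Thus $B\subset JA$. Since $JA$ is self-adjoint by Weyl's theory
\cite[Section~9.2]{Te}, we have $B=JA$. In other words,
\begin{equation}\label{eq:weak}
Au=f\quad\Longleftrightarrow\quad
u\in\cD\ \text{ and }\ \ft[u,\phi]=[f,\phi]\ \text{ for all }\phi\in\cD.
\end{equation}
In particular, $A$ is symmetric with respect to $[\cdot,\cdot]$, it commutes
with complex conjugation, and $\ker A$ consists of the constants belonging to
$\cH$.

The operator $B_0$ is an orthogonal sum of operators on $I_+$ and $I_-$. Hence
$A_0:=JB_0$ is self-adjoint in $\cH$, and $|A_0|=B_0$.

\begin{lemma}\label{le:sa}
If $T$ is one of the operators $B$, $B_0$, $A_0$, then
\[
\int_0^\infty\ft\bigl[(T-iy)^{-1}f\bigr]\,dy\le\frac\pi2\|f\|^2,\qquad f\in\cH.
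\]
\end{lemma}

\begin{proof}
In each case $\ft[u]=\la|T|u,u\ra$ for $u\in\dom T$. Apply the spectral theorem
and $\int_0^\infty|\tau|(\tau^2+y^2)^{-1}dy\le\pi/2$.
\end{proof}

\subsection{Weyl solutions and resolvents}
Let $y>0$. By the Lax-Milgram lemma on $\cD_0$ there is a unique $\chi\in\cD$
with $\chi(0)=1$ and $\ft[\chi,\phi]=iy\la\chi,\phi\ra$ for all $\phi\in\cD_0$.
Denote by $\psi_\pm$ its restrictions to $I_\pm$, and set
\[
p_\pm:=\int_{I_\pm}|\psi_\pm'|^2,\qquad
q_\pm:=y\int_{I_\pm}|\psi_\pm|^2|w|,\qquad M_\pm:=p_\pm-iq_\pm.
\]
All these objects depend on $y$. If $\phi\in\cD$, then
$\phi-\phi(0)\psi_\pm$, extended by zero from $I_\pm$ to $I$, lies in $\cD_0$.
Therefore
\begin{equation}\label{eq:M}
\int_{I_\pm}\bigl(\psi_\pm'\,\ov{\phi'}-iy\,\psi_\pm\ov\phi\,|w|\bigr)
=M_\pm\,\ov{\phi(0)},\qquad\phi\in\cD.
\end{equation}
The constant $\psi_\pm=1$ does not satisfy \eqref{eq:M}, so $p_\pm>0$. Define
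\[
\psi:=\psi_+\oplus\ov{\psi_-},\qquad N:=M_++\ov{M_-},\qquad
d(y):=\frac{q_++q_-}{|N|}.
\]
Here $N\neq0$, because $\re N=p_++p_->0$. For comparison with \cite{CDT} we note
that $M_\pm=1/m_\pm(iy)$, where $m_\pm$ are the Neumann $m$-functions.
Boundedness of $d$ at $+\infty$ and at $0$ is equivalent to the $D_\infty$- and
$D_0$-property, respectively.

The next lemma is Krein's resolvent formula in the present setting.

\begin{lemma}\label{le:krein}
For $y>0$ we have $\pm iy\in\rho(A)$ and, for $f\in\cH$,
\begin{align}
G_yf:=(A-iy)^{-1}f&=(A_0-iy)^{-1}f+\frac{[f,\ov\psi]}{M_++\ov{M_-}}\,\psi,
\label{eq:resA}\\
(B-iy)^{-1}f&=(B_0-iy)^{-1}f+\frac{\la f,\ov\chi\ra}{M_++M_-}\,\chi.
\label{eq:resB}
\end{align}
Consequently,
\begin{equation}\label{eq:lrg}
d(y)-1\le y\|G_y\|\le d(y)+1.
\end{equation}
\end{lemma}

\begin{proof}
Put $\fs[u,\phi]:=\ft[u,\phi]-iy[u,\phi]$. Adding \eqref{eq:M} on $I_+$ to its
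complex conjugate on $I_-$ (written for $\ov\phi$) gives
$\fs[\psi,\phi]=N\ov{\phi(0)}$. Hence also
$\fs[u,\ov\psi]=\fs[\psi,\ov u]=Nu(0)$ for $u\in\cD$.

By \eqref{eq:weak}, the equation $(A-iy)u=f$ says that $u\in\cD$ and
$\fs[u,\phi]=[f,\phi]$ for all $\phi\in\cD=\cD_0\dotplus\mathbb C\ov\psi$. For
$\phi\in\cD_0$ this means $u-u(0)\psi=(A_0-iy)^{-1}f$, and for $\phi=\ov\psi$ it
means $Nu(0)=[f,\ov\psi]$. This proves $iy\in\rho(A)$ and \eqref{eq:resA}.
Conjugation gives $-iy\in\rho(A)$. The same argument with $\la\cdot,\cdot\ra$
and $\chi$ in place of $[\cdot,\cdot]$ and $\psi$ gives \eqref{eq:resB}.

Finally, $\|(A_0-iy)^{-1}\|\le1/y$, and the rank one term in \eqref{eq:resA} has
norm $\|\psi\|^2/|N|=d(y)/y$.
\end{proof}

By \eqref{eq:lrg}, $d$ is bounded on compact subsets of $(0,\infty)$.

\section{Resolvent growth, Riesz bases and similarity}\label{se:op}

\subsection{Comparison with self-adjoint operators}
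The following estimate is the main step.

\begin{proposition}\label{pr:square}
Let $\eta\ge0$, and suppose that $d(y)\le K$ for all $y>\eta$. Then, with
$C:=\pi(3+2K)^2$,
\[
\int_\eta^\infty\ft[G_yf]\,dy\le C\|f\|^2,\qquad f\in\cH.
\]
\end{proposition}

\begin{proof}
Suppose first that $f$ lives on only one of the intervals $I_+$, $I_-$. Put
$g=f$ in the first case and $g=\ov f$ in the second. Then, for $y>\eta$,
\[
|[f,\ov\psi]|=|\la g,\ov\chi\ra|,\qquad\ft[\psi]=\ft[\chi],\qquad
|M_++M_-|\le p_++p_-+q_++q_-\le(1+K)|N|.
\]
Comparing the rank one terms in \eqref{eq:resA} and \eqref{eq:resB}, we get
\[
\ft\bigl[G_yf-(A_0-iy)^{-1}f\bigr]
\le(1+K)^2\,\ft\bigl[(B-iy)^{-1}g-(B_0-iy)^{-1}g\bigr].
\]
Lemma~\ref{le:sa} and the triangle inequality for the seminorm
$\bigl(\int_\eta^\infty\ft[\,\cdot\,]\,dy\bigr)^{1/2}$ now give
\[
\Bigl(\int_\eta^\infty\ft[G_yf]\,dy\Bigr)^{1/2}
\le\bigl(1+2(1+K)\bigr)\sqrt{\pi/2}\,\|f\|.
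\]
A general $f$ is the orthogonal sum of two such functions, which costs a factor
$\sqrt2$.
\end{proof}

\subsection{An equivalent inner product}

\begin{lemma}\label{le:Q}
Under the assumptions of Proposition~{\rm\ref{pr:square}},
\[
Q(f,g):=\int_\eta^\infty\ft[G_yf,G_yg]\,dy
\]
is a bounded nonnegative form on $\cH$. It satisfies $Q(Af,g)=Q(f,Ag)$ for
$f,g\in\dom A$, and
\begin{equation}\label{eq:lower}
\|AG_yf\|^2\le C\,Q(f,f),\qquad f\in\cH,\ y>\eta.
\end{equation}
\end{lemma}

\begin{proof}
Boundedness is Proposition~\ref{pr:square}. For $f,g\in\dom A$,
\eqref{eq:weak} shows that
\[
\ft[G_yAf,G_yg]=[AG_yf,AG_yg]=\ft[G_yf,G_yAg],
\]
which gives the symmetry.

By \eqref{eq:lrg} the operators $AG_y=1+iyG_y$, $y>\eta$, are uniformly bounded.
As $y\to+\infty$ they tend to zero on $\dom A$, where $AG_yf=G_yAf$, and hence
strongly on $\cH$. Write $G_{-y}:=(A+iy)^{-1}$. For $f,g\in\cH$,
\[
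\frac{d}{dy}[AG_yf,g]=i[AG_y^2f,g]=i[AG_yf,G_{-y}g]=i\,\ft[G_yf,G_{-y}g].
\]
Moreover $\ft[G_{-y}g]=\ft[G_y\ov g]$. Integrating from $y$ to $+\infty$ and
using the Cauchy-Schwarz inequality, we find
\[
|[AG_yf,g]|^2\le Q(f,f)\,Q(\ov g,\ov g)\le C\,Q(f,f)\|g\|^2.
\]
The choice $g=JAG_yf$ yields \eqref{eq:lower}.
\end{proof}

\begin{theorem}\label{th:op}
\begin{enumerate}
\item[(i)] If $A$ has discrete spectrum, then {\rm(Ri)} holds if and only if
$d(y)=O(1)$ as $y\to+\infty$.
\item[(ii)] {\rm(Si)} holds if and only if $d$ is bounded on $(0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\cH=\cH_0\dotplus\cH_1$ be the decomposition given by the Riesz
projection at $0$. Thus $\cH_0$ is the finite-dimensional, possibly trivial, root
subspace at $0$, and the part $A_1$ of $A$ in $\cH_1$ has a bounded inverse.

Suppose that $d$ is bounded at $+\infty$, and apply Lemma~\ref{le:Q} with
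$\eta=1$. For $f\in\cH_1$ we have $f=(1-2iA_1^{-1})AG_2f$. By \eqref{eq:lower},
$Q$ is therefore an inner product on $\cH_1$ equivalent to the original one. In
this inner product $A_1$ is symmetric and boundedly invertible, hence
self-adjoint. Its spectrum is discrete, so it has a $Q$-orthonormal basis of
eigenfunctions. Adjoining a basis of $\cH_0$ gives (Ri).

Conversely, assume (Ri). Let $Af=\tau f$ with $f\neq0$ and $\tau\neq0$. Then $f$
is not constant, so $\tau[f,f]=\ft[f]>0$, and $\tau$ is real. Also $f$ is not of
the form $(A-\tau)g$, since that would give $[f,f]=[g,(A-\tau)f]=0$. Hence
finitely many elements of the Riesz basis lie in $\cH_0$, and all the others are
eigenfunctions with real eigenvalues. On the closed span of the latter, $G_y$ is
diagonal with entries of modulus at most $1/y$. On $\cH_0$ the operator $A$ is
bounded. Thus $\|G_y\|=O(1/y)$ as $y\to+\infty$, and \eqref{eq:lrg} applies.

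(ii) Property (Si) implies $\sup_{y>0}y\|G_y\|<\infty$, so $d$ is bounded by
\eqref{eq:lrg}. Conversely, let $d$ be bounded, and apply Lemma~\ref{le:Q} with
$\eta=0$. If $f=Ah$, then $AG_yf-f=iyAG_yh\to0$ as $y\downarrow0$. By uniform
boundedness, $AG_yf\to f$ for all $f$ in the closure $\cL$ of $\ran A$. Hence
\eqref{eq:lower} gives $\|f\|^2\le C\,Q(f,f)$ on $\cL$.

On $\ker A$ the form $Q$ vanishes, so $\ker A\cap\cL=\{0\}$. Since $A=JB$, the
codimension of $\cL$ equals $\dim\ker B=\dim\ker A\le1$. Therefore
$\cH=\ker A\dotplus\cL$. Let $P$ be the projection onto $\ker A$ along $\cL$. Then
$Q(f,g)+\la Pf,Pg\ra$ is an equivalent inner product on $\cH$. In it $A$ is
symmetric, because $PA=0$, and hence self-adjoint, because $\pm i\in\rho(A)$. If
$S$ is the Gram operator of this inner product, then $S^{1/2}AS^{-1/2}$ is
self-adjoint in $\cH$.
\end{proof}

\subsection{Accumulation of eigenvalues}
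The first claim of Theorem~A follows from the classical method of eigencurves,
see \cite{BV}.

\begin{lemma}\label{le:acc}
If $A$ has discrete spectrum, then its eigenvalues accumulate at $+\infty$ and
at $-\infty$.
\end{lemma}

\begin{proof}
For real $\tau$ the self-adjoint operator $B-\tau J=J(A-\tau)$ is semibounded and
Fredholm. Its $n$-th min-max value $\nu_n(\tau)$ belongs to its spectrum and is
continuous in $\tau$. We have $\nu_n(0)\ge0$. Testing on an $n$-dimensional
subspace of $C_c^\infty(I_+)$ shows that $\nu_n(\tau)<0$ for large $\tau$. So
$\nu_n(\tau_n)=0$ for some $\tau_n\ge0$, and $\tau_n$ is an eigenvalue of $A$.

No value $\tau$ occurs infinitely often among the $\tau_n$, since otherwise $0$
would lie in the essential spectrum of $B-\tau J$. By discreteness,
$\tau_n\to+\infty$. For $-\infty$ use $I_-$ instead of $I_+$.
\end{proof}

\section{Conditions on the coefficients}\label{se:coef}

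\subsection{Asymptotics of the Weyl functions}

\begin{lemma}\label{le:flat}
Let $(x_n)$ and $(y_n)$ be sequences of positive numbers. For either choice of
sign,
\[
x_nM_\pm(y_n)\to-i\quad\Longleftrightarrow\quad
x_ny_nV_\pm(sx_n)\to1\ \text{ for every }s>0.
\]
\end{lemma}

\begin{proof}
By reflection it is enough to treat the sign $+$. Put $\mu_n:=x_nM_+(y_n)$ and
$F_n(s):=x_ny_nV_+(sx_n)$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:osc}
|\psi_+(x)-1|\le\sqrt{xp_+},\qquad x\in I_+.
\end{equation}

Under either of the two conditions, $F_n(s)$ is finite for fixed $s$ and large
$n$. This needs proof only under the first condition, and only when $b_+<\infty$
and $w\notin L^1(I_+)$. In that case $\psi_+$ has a limit at $b_+$, which must be
$0$, so $b_+p_+\ge1$ by \eqref{eq:osc}. As $x_np_+(y_n)=\re\mu_n\to0$, we get
$x_n\to0$, which suffices.

Fix $s>0$. Let $\phi_s$ be the continuous function equal to $1$ on $[0,s]$, to
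$0$ on $[2s,\infty)$, and linear in between. Set
\[
U_n(s):=\int_0^{2s}\phi_s\,dF_n,\qquad
E_n(s):=\int_0^{2s}\sqrt\sigma\,\phi_s(\sigma)\,dF_n(\sigma),
\]
so that $F_n(s)\le U_n(s)\le F_n(2s)$. For large $n$ we may take
$\phi(x)=\phi_s(x/x_n)$, $x\in I_+$, in \eqref{eq:M}. With $y=y_n$ this gives
\[
\mu_n+iU_n(s)=x_n\int_{I_+}\psi_+'\phi'
-ix_ny_n\int_{I_+}(\psi_+-1)\phi\,|w|.
\]
Since $\int_{I_+}|\phi'|^2\le1/(sx_n)$, the Cauchy-Schwarz inequality and
\eqref{eq:osc} yield
\begin{equation}\label{eq:key}
|\mu_n+iU_n(s)|\le\sqrt{\re\mu_n}\,\bigl(s^{-1/2}+E_n(s)\bigr).
\end{equation}
Both implications come from this inequality.

Suppose that $\mu_n\to-i$. Since $E_n(s)\le\sqrt{2s}\,U_n(s)$, \eqref{eq:key}
gives $|U_n(s)-1|\le o(1)(1+U_n(s))$. Hence $U_n(s)\to1$ for every $s$, and
$U_n(s/2)\le F_n(s)\le U_n(s)$ shows that $F_n(s)\to1$.

Suppose that $F_n(s)\to1$ for every $s$. Then $U_n(s)\to1$. Also $E_n(s)\to0$,
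because
\[
E_n(s)\le\sqrt\varepsilon\,F_n(\varepsilon)
+\sqrt{2s}\,\bigl(F_n(2s)-F_n(\varepsilon)\bigr),\qquad0<\varepsilon<2s.
\]
So \eqref{eq:key} gives
$|\mu_n+i|\le\sqrt{|\mu_n|}\,\bigl(s^{-1/2}+o(1)\bigr)+o(1)$. Taking $s=1$ we see
that $(\mu_n)$ is bounded. Letting $n\to\infty$ and then $s\to\infty$, we obtain
$\mu_n\to-i$.
\end{proof}

\begin{theorem}\label{th:coef}
The function $d$ is bounded as $y\to+\infty$ if and only if {\rm(P$_0$)} holds.
It is bounded as $y\downarrow0$ if and only if {\rm(P$_\infty$)} holds.
\end{theorem}

\begin{proof}
We have
\[
\frac1{d(y)}=\frac{|p_++p_--i(q_+-q_-)|}{q_++q_-}.
\]
Thus $d(y_n)\to\infty$ if and only if there are $x_n>0$ such that
$x_nM_\pm(y_n)\to-i$ for both signs; for ``only if'' take $x_n=2/(q_++q_-)$. By
Lemma~\ref{le:flat} this means
\begin{equation}\label{eq:both}
x_ny_nV_\pm(sx_n)\to1\quad\text{for both signs and every }s>0.
\end{equation}

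Assume \eqref{eq:both}. Then $\varrho_\lambda(x_n)\to1$ for every $\lambda$. If
$y_n\to+\infty$, then $x_nV_+(x_n)\to0$, so $x_n\to0$ and (P$_0$) fails. If
$y_n\to0$, then $x_nV_+(sx_n)\to\infty$ for every $s>0$. As $V_+$ is finite near
$0$, this forces $x_n\to\infty$, and (P$_\infty$) fails.

Conversely, suppose that (P$_0$) fails. For $n\ge2$ choose $\xi_n<1$ with
$\varrho_{1/n^2}(\xi_n)>1-1/n$, and put
\[
x_n:=\frac{\xi_n}n,\qquad y_n:=\frac1{x_n\max\{V_+(\xi_n),V_-(\xi_n)\}}.
\]
By monotonicity, $1-1/n<x_ny_nV_\pm(sx_n)\le1$ whenever $1/n\le s\le n$. Hence
\eqref{eq:both} holds, and $d(y_n)\to\infty$. Since $x_n\to0$, the case $s=1$
shows that $y_n\to+\infty$. If (P$_\infty$) fails, make the same choice with
$\xi_n>n^2$. Then $x_n\to\infty$ and $y_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Combine Theorems~\ref{th:op} and~\ref{th:coef}, recalling that $d$ is bounded on
compact subsets of $(0,\infty)$.
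\end{proof}

\subsection{The Riesz basis property}

\begin{proof}[Proof of Theorem~A]
The accumulation of the eigenvalues is Lemma~\ref{le:acc}. By Theorem~C(i) it
remains to examine (P$_0$).

(a) For both signs, $\varrho_\lambda(x)\le V_\pm(\lambda x)/V_\pm(x)$. So positive
increase of either function implies (P$_0$).

(b) If $V_+$ and $V_-$ vary slowly, then for every $\lambda\in(0,1)$
\[
\varrho_\lambda(x)=\bigl(1+o(1)\bigr)
\frac{\min\{V_+(x),V_-(x)\}}{\max\{V_+(x),V_-(x)\}}
\quad\text{as}\quad x\downarrow0.
\]
Hence (P$_0$) holds exactly when $V_-(x)/V_+(x)$ stays away from $1$ for small
$x$. This is \eqref{eq:far}.
\end{proof}

\subsection{Similarity}

\begin{proof}[Proof of Theorem~B]
If $w\in L^1(I)$, then, as $x\to+\infty$, $\varrho_\lambda(x)$ tends to the ratio
of the smaller to the larger of the numbers $\int_{I_\pm}|w|$. So (P$_\infty$) is
equivalent to $\int_Iw\neq0$. Under this assumption (Si) is equivalent to
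(P$_0$) by Theorem~C(ii), and (P$_0$) was examined in the preceding proof.
\end{proof}

\begin{remark}
In \cite{CDT} the assumption $\int_Iw\neq0$ is also given a second form: $0$ is
not a singular critical point of $A$ and $\ker A=\ker A^2$. Theorem~B under that
hypothesis reduces to the version above. Indeed, by \cite{La} the hypothesis
makes the part of $A$ belonging to a spectral interval around $0$ similar to a
self-adjoint operator. Hence $y\|G_y\|$ is bounded as $y\downarrow0$. By
\eqref{eq:lrg} and Theorem~\ref{th:coef} we get (P$_\infty$), that is,
$\int_Iw\neq0$.
\end{remark}

\end{document}
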